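\documentclass[a4paper,10pt,DIV=13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Compressibility and hyperuniformity of ground states}
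\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is commonly asserted that a ground state with finite compressibility must be hyperuniform. We decide this for classical and quantum lattice gases with finite-range interactions. The assertion is true when $d=1$, with no assumption of gap, integrability or weak coupling. In particular, at almost every chemical potential, all the translation-invariant ground states of a number-conserving quantum chain are hyperuniform. The assertion is false for every $d\geq 2$. Under the stronger assumption of a charge gap, hyperuniformity holds when $d\leq 2$ and can fail when $d\geq 3$.
\end{abstract}

\section{Introduction}
\subsection{Setting and main results}
Let $d\geq1$. In a \emph{lattice gas} on $\Z^d$, each site $x$ carries a copy of $\C^q$ and a copy $n_x$ of a fixed diagonal matrix with non-negative integer entries, which counts the particles at $x$. The Hamiltonian is $\sum_x h_x$, where the $h_x$ are the translates of a self-adjoint operator $h$ acting on the box $[0,R]^d$, for some $R\geq 1$. We always assume that \emph{particles are conserved}, i.e.\ that $h$ commutes with $\sum_{y\in[0,R]^d}n_y$. The gas is \emph{classical} if $h$ is diagonal.

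The ground state energy at chemical potential $\mu$ is
\begin{equation}
e(\mu):=\min\{\omega(h-\mu n_0):\ \omega\text{ is a translation-invariant state}\},
\end{equation}
and by a \emph{ground state} we always mean a minimizer. These are the translation-invariant ground states in the usual sense \cite[Sec.~6.2]{BR97}. They include the translation-averaged limits of finite-volume ground states, and the zero-temperature limits of translation-invariant Gibbs states.

The $n_x$ commute, so in a ground state they form a stationary random field. With $U$ independent and uniform in $[0,1)^d$, we get a stationary point process $\bX:=\sum_x n_x\delta_{x+U}$. Let $\B_r$ be the ball of radius $r$ centered at $0$. The ground state is \emph{hyperuniform} if
\begin{equation}
\sigma(r):=\frac{\Var[|\bX\cap\B_r|]}{|\B_r|}\longrightarrow0\quad\text{as }r\to\infty.
\end{equation}
Its \emph{structure factor} is the finite measure $S$ on $(-\pi,\pi]^d$ such that $\mathrm{Cov}(n_0,n_x)=\int e^{ik\cdot x}S(\dd k)$.

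The function $e$ is concave and Lipschitz. The density is $-e'$, and the compressibility is proportional to $-e''$. We say that the \emph{compressibility is finite} at $\mu$ if there are $\rho$ and $\chi$ such that
\begin{equation}\label{eq:finite}
e(\mu+t)\geq e(\mu)-\rho t-\chi t^2\quad\text{for }|t|\leq1.
\end{equation}
It is \emph{finite and positive} if the reverse inequality also holds for small $t$, with another constant $\chi'>0$. We say that there is a \emph{charge gap} at $\mu$ if the density has a plateau there, i.e.\ if for some $\Delta\in(0,1]$:
\begin{equation}\label{eq:gap}
e(\mu+t)=e(\mu)-\rho t\quad\text{for }|t|\leq\Delta.
\end{equation}
Both conditions involve only the function $e$. In particular, \emph{neither of them requires a spectral gap}.

\begin{theorem}[Finite compressibility in dimension $1$]\label{thm:one}
Let $d=1$.
\begin{itemize}
\item If the compressibility is finite at $\mu$, then every ground state at $\mu$ is hyperuniform. Equivalently, $\Var[n_1+\dots+n_L]=o(L)$.
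\item In particular, for Lebesgue-almost every $\mu$, every ground state is hyperuniform.
\end{itemize}
\end{theorem}
The second item follows from the first, because a concave function is twice differentiable almost everywhere. The theorem covers all finite-range $U(1)$-symmetric spin chains and ladders. Through the Jordan--Wigner transformation, it also covers fermionic chains such as extended Hubbard models. Some values of $\mu$ must be excluded: for the spin-$\frac12$ Heisenberg ferromagnet, $e$ has a corner at $\mu=0$, and in the ground state polarized along the first axis the $n_x$ are independent Bernoulli variables.

\begin{theorem}[Charge gap]\label{thm:gap}
Let $d\geq1$. If there is a charge gap at $\mu$, then every ground state at $\mu$ satisfies
\begin{equation}\label{eq:spectral}
\int|k|^{-2}\,S(\dd k)<+\infty.
\end{equation}
Consequently:
\begin{itemize}
\item For $d=1$, the number variance is bounded.
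\item For $d=2$, every ground state is hyperuniform.
\item For $d\geq3$, we have $\Var[|\bX\cap\B_r|]=o(r^{2d-2})$.
\end{itemize}
\end{theorem}

\begin{theorem}[Non-hyperuniform ground states]\label{thm:counter}
\
\begin{itemize}
\item For $d=2$, there is a classical lattice gas with finite compressibility at $\mu=0$, all of whose ground states at $\mu=0$ satisfy $\liminf_{r\to\infty}\sigma(r)>0$.
\item For $d\geq3$ and $\eps\in(0,1)$, there is a classical lattice gas with a charge gap at every $\mu\in(-1,1)$, all of whose ground states at these $\mu$ satisfy $\Var[|\bX\cap\B_r|]\geq c\,r^{2d-2-\eps}$ for $r\geq1$, with $c>0$. In particular $\sigma(r)\to+\infty$.
\item For every $d\geq2$, there is a quantum lattice gas whose compressibility is finite and positive at $\mu=0$, and which has no hyperuniform ground state at $\mu=0$. For $d\geq3$, this holds at every $\mu\in(-1,1)$.
\end{itemize}
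\end{theorem}
Thus finite compressibility forces hyperuniformity if and only if $d=1$, and a charge gap does so if and only if $d\leq2$. The exponent $2d-2$ in Theorem~\ref{thm:gap} cannot be lowered for $d\geq 3$.

\subsection{About the compressibility relation}
\subsubsection*{The assertion}
For a fluid at temperature $T$, the fluctuation-compressibility relation says that the limit of $\sigma(r)$ is proportional to $T\kappa_T$, where $\kappa_T$ is the isothermal compressibility. Setting $T=0$, one concludes that a ground state whose compressibility is bounded and positive is hyperuniform. This is stated in \cite{TZS15} and in the survey \cite[after eq.~(78)]{Tor18}, and it is applied to quantum liquids in \cite{WST24}.

There is a second classical route for quantum systems. Sum rules bound the structure factor by $|k|$ times the square root of the static susceptibility at wave vector $k$. One then identifies the limit of this susceptibility as $k\to0$ with the compressibility \cite{PS91,Str93}.

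Both derivations exchange limits. The function $e$ describes the response to a potential which is constant over the whole system, whereas $\sigma(r)$ concerns a finite window inside an infinite system.

\subsubsection*{The critical dimensions}
Here is a heuristic account of what $e$ does control. Under \eqref{eq:finite}, an excess of $Q$ particles in a cube of side $L$ costs an energy of order at least $Q^2/L^d$, and under \eqref{eq:gap} it costs at least $\Delta|Q|$. These estimates hold up to a boundary error of order $L^{d-1}$. This suggests
\[
|Q|=O(L^{d-1/2})\ \text{ under \eqref{eq:finite}},\qquad |Q|=O(L^{d-1})\ \text{ under \eqref{eq:gap}}.
\]
The first bound equals the Poisson scale $L^{d/2}$ when $d=1$, and the second one when $d=2$. Our two main positive results are therefore critical, and the work lies in replacing $O$ by $o$.

\subsection{Connection with the literature}
\subsubsection*{Positive results}
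With a spectral gap, correlations decay exponentially \cite{HK06} and the structure factor vanishes quadratically at $0$, see e.g.\ \cite{OF24}. For gapless chains, Luttinger liquid theory predicts a logarithmic number variance \cite{SRL10}. Its predictions have been established for special models, notably weakly interacting fermions \cite{BFM14}. Momoi \cite{Mom96} excludes continuous symmetry breaking in chains, assuming the finiteness of a susceptibility defined from the correlations of the infinite-volume state. Tasaki and Watanabe \cite{TW21} show that a charge gap excludes off-diagonal long-range order. We are not aware of an earlier proof of hyperuniformity for general interacting chains, or for quantum systems having only a charge gap.

For classical lattice gases, Mi\k{e}kisz \cite{Mie97} showed by a cut-and-paste argument that stability under small changes of chemical potential amounts to fluctuations being bounded by the perimeter (see also \cite{GM24}). By Laczkovich's criterion \cite{Lac92}, such a bound makes a configuration a bounded perturbation of a lattice. Dereudre, Flimmel, Huesmann and Lebl\'e \cite{DFHL24} proved that stationary perturbations of a lattice with a finite $d$-th moment are hyperuniform for $d\leq2$, and that even bounded ones need not be for $d\geq3$. The classical planar case of Theorem~\ref{thm:gap} is thus within reach of known results, and the final step of our proof, a summation over dyadic scales, is also the mechanism used in \cite{DFHL24}. In a quantum state no such pathwise bound is available, because measuring all the $n_x$ can cost an energy proportional to the volume.

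\subsubsection*{Tools}
For Theorem~\ref{thm:one}, we select a stretch of the ground state with atypical density and glue copies of it end to end, at an energy cost $o(1)$ per junction. The gluing uses the recovery theorem of \cite{FR15,JRSWW18}. Building global states from marginals with recovery maps goes back to \cite{PH11}, see also \cite{Kim20}.

For Theorem~\ref{thm:gap}, we use a multi-scale test function like the one in the matching lower bound of \cite{AKT84}. Its coefficients are randomly rounded, so that measuring one of its level sets is cheap.

The examples of Theorem~\ref{thm:counter} rest on the self-similar tile sets of \cite{DRS12}, which enforce substitution rules as in \cite{Moz89}.

\subsection{Open questions}
\subsubsection*{Rate in dimension $1$}
Theorem~\ref{thm:one} gives no rate. We do not know whether \eqref{eq:finite} alone implies the logarithmic bound expected for Luttinger liquids.

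\subsubsection*{Typical chemical potentials in dimension $2$}
Our planar example is non-hyperuniform at one value of $\mu$. Can this happen on a set of positive measure, as it does for $d\geq3$?

\subsubsection*{Continuum gases}
Our proofs use a finite-dimensional space at each site, and we do not treat gases in $\R^d$. Our examples are anisotropic and involve many species, so they say nothing about pair potentials.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects elementary facts on ground states. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap} for $d\geq2$, and in Appendix~\ref{app} for $d=1$. The examples are built in Section~\ref{sec:constr}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Some notation}
We write $A\preceq B$ if $A\leq CB$ with $C$ depending only on the model and on $\mu$, and $A\asymp B$ if $A\preceq B\preceq A$. The letters $C$ and $c$ denote positive constants of this kind. For finite $A\subset\Z^d$, we let $\partial A$ be the set of nearest-neighbor edges with exactly one endpoint in $A$. The density matrix of a state $\psi$ on $A$ is $\psi|_A$, and $\|\cdot\|_1$ is the trace norm. A \emph{channel} is a completely positive, trace-preserving map.

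In Sections~\ref{sec:prelim}--\ref{sec:gap} and in the appendix, we fix $\mu$ such that \eqref{eq:finite} holds (it follows from \eqref{eq:gap}) and a ground state $\omega$ at $\mu$. The symbols $\E$ and $\P$ refer to the field $(n_x)$ under $\omega$ and to any auxiliary randomness. We set
\[
\bar n_x:=n_x-\rho,\qquad \bar h_x:=h_x-\mu n_x-e(\mu),\qquad Q(f):=\sum_xf(x)\bar n_x,\qquad H(f):=\sum_xf(x)\bar h_x,
\]
and we write $Q(A),H(A)$ when $f=\1_A$. Increasing $\chi$, we assume $\chi>\|\bar n_0\|$. For $|t|\leq1$, let
\[
O^t_x:=\bar h_x-t\bar n_x,\qquad e_t:=e(\mu+t)-e(\mu)+\rho t\geq-\chi t^2.
\]
Then $e_t$ is the minimum of $\nu(O_0^t)$ over translation-invariant states $\nu$. We have $\omega(\bar h_x)=0$. Since $-t\,\omega(\bar n_0)\geq-\chi t^2$ for all $|t|\leq1$, we also have $\omega(\bar n_x)=0$.

\subsection{Number variance and structure factor}
We have $\E[Q(f)^2]=\int|\sum_x f(x)e^{ik\cdot x}|^2S(\dd k)$. If $f\geq0$ is supported in a set of diameter at most $L$, then $\cos1>\frac12$ gives
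\begin{equation}\label{eq:testlower}
\E[Q(f)^2]\geq\tfrac14\Big(\sum_xf(x)\Big)^2S(\B_{1/L}).
\end{equation}
The next lemma is standard (compare \cite{BH24}) and holds for any bounded stationary field.

\begin{lemma}\label{lem:spectral}
For $r\geq1$,
\begin{equation}\label{eq:varS}
r^{2d}S(\B_{1/r})\preceq\Var[|\bX\cap\B_r|]\preceq r^{2d}\int\frac{S(\dd k)}{(1+r|k|)^{d+1}}+r^{d-1}.
\end{equation}
If $S(\B_\eps)=o(\eps^d)$ as $\eps\to0$, then $\sigma(r)\to0$. If \eqref{eq:spectral} holds, then the number variance is $O(1)$ for $d=1$ and $o(r^{2d-2})$ for $d\geq2$.
\end{lemma}
\begin{proof}
Conditioning on $U$ and expanding in Fourier series, we get
\[
\Var[|\bX\cap\B_r|]=\int\sum_{p\in2\pi\Z^d}|\widehat{\1_{\B_r}}(k+p)|^2S(\dd k)+\E[n_0]^2\sum_{p\in2\pi\Z^d\setminus\{0\}}|\widehat{\1_{\B_r}}(p)|^2.
\]
Now $|\widehat{\1_{\B_r}}(k)|^2\preceq r^{2d}(1+r|k|)^{-d-1}$ for all $k$, and $|\widehat{\1_{\B_r}}(k)|^2\asymp r^{2d}$ for $|k|\leq1/r$. This gives \eqref{eq:varS}.

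The integral in \eqref{eq:varS} is $\preceq\sum_{j\geq0}2^{-j(d+1)}S(\B_{2^j/r})$, which is $o(r^{-d})$ if $S(\B_\eps)=o(\eps^d)$. For the last statement, note that $u^2(1+u)^{-d-1}$ is bounded on $[0,\infty)$, and tends to $0$ at infinity if $d\geq2$. We conclude by dominated convergence with respect to $|k|^{-2}S(\dd k)$.
\end{proof}

\subsection{Basic properties of ground states}
\subsubsection*{Cutting and pasting}
\begin{lemma}\label{lem:local}
Let $|t|\leq1$, let $\nu$ be a ground state at $\mu+t$, and let $\nu'$ be obtained from $\nu$ by a channel acting on finitely many sites. Then $\sum_x[\nu'(O^t_x)-\nu(O^t_x)]\geq0$.
\end{lemma}
\begin{proof}
Apply all the translates of the channel by $M\Z^d$, with $M$ so large that no $O_x^t$ meets two of them. Then average over translations. In the resulting translation-invariant state, the expectation of $O_0^t$ is $e_t$ plus $M^{-d}$ times the sum in the statement. It is also at least $e_t$.
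\end{proof}

\begin{lemma}\label{lem:bulk}
For every state $\psi$, every finite set $A$ and every $|t|\leq1$,
\[
\psi(H(A))-t\,\psi(Q(A))\geq-\chi t^2|A|-C|\partial A|.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:local} to the channel which discards the sites of $A$ and prepares $\psi|_A$ there. A term supported in $A$ changes by $\psi(O_x^t)-e_t$, and a term supported outside $A$ does not change. The number of other terms is $\preceq|\partial A|$.
\end{proof}

\subsubsection*{The cost of a measurement}
Let $(g_j)$ be finitely many real functions of the occupation numbers $\xi=(n_y)_{y\in\Lambda}$ in a finite set $\Lambda$, with $\sum_jg_j^2=1$. Let $G_j$ be the corresponding diagonal operators. They define a measurement with probabilities and conditional states
\[
p_j:=\omega(G_j^2),\qquad\psi_j:=p_j^{-1}\,\omega(G_j\,\cdot\,G_j).
\]
Outcomes with $p_j=0$ are ignored. The following is a form of the IMS localization formula.

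\begin{lemma}\label{lem:IMS}
Let $O$ be self-adjoint and act on a finite set $X$. Set $\mathcal D(\xi):=\max_{\xi'}\sum_j(g_j(\xi)-g_j(\xi'))^2$, where $\xi'$ ranges over the configurations equal to $\xi$ outside $X$. If $O$ commutes with $\sum_{y\in X}n_y$, we further require $\xi'$ to have as many particles in $X$ as $\xi$. Then, for any $\eps_j\in[-1,1]$ and $V:=\sum_j\eps_jG_j^2$,
\[
\Big|\sum_j\eps_jp_j\psi_j(O)-\mathrm{Re}\,\omega(VO)\Big|\leq q^{|X|}\,\|O\|\,\E[\mathcal D].
\]
\end{lemma}
\begin{proof}
Work in the product basis on $\Lambda\cup X$. The entry of $\sum_j\eps_jG_jOG_j-\frac12(VO+OV)$ between two basis vectors $v,v'$ is
\[
-\tfrac12\sum_j\eps_j\,(g_j(v)-g_j(v'))^2\,O_{vv'}.
\]
Its modulus is at most $\|O\|\min(\mathcal D(v),\mathcal D(v'))$, and each row has at most $q^{|X|}$ non-zero entries. Finally, the entries of the density matrix of $\omega$ satisfy $|\omega_{v'v}|\leq\frac12(\omega_{vv}+\omega_{v'v'})$.
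\end{proof}
When all the $\eps_j$ equal $1$, the lemma compares $\sum_jp_j\psi_j(O)$ with $\omega(O)$.

\section{Positive result in dimension 1}\label{sec:one}
In this section $d=1$. By Lemma~\ref{lem:spectral}, Theorem~\ref{thm:one} follows from the next proposition. (The two formulations in the theorem are equivalent because $|\bX\cap\B_r|-\sum_{|x|\leq r}n_x$ is bounded.)

\begin{proposition}\label{prop:one}
Under \eqref{eq:finite}, we have $S(\B_\eps)=o(\eps)$ as $\eps\to0$.
\end{proposition}

\subsubsection*{Preliminaries}
Let $\Ent_\psi(I)$ be the von Neumann entropy of $\psi|_I$, and let $\Ent_\psi(I|J):=\Ent_\psi(I\cup J)-\Ent_\psi(J)$. We use the following standard facts \cite{OP93}.
\begin{itemize}
\item Entropy is subadditive, and it does not decrease under unital channels.
\item $\Ent_\psi(I|J)$ is concave in $\psi$, and it does not increase when $J$ is enlarged (strong subadditivity).
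\item For a mixture $\bar\psi=\sum_jp_j\psi_j$ of $M$ states, $\Ent_{\bar\psi}(I)-\log M\leq\sum_jp_j\Ent_{\psi_j}(I)\leq\Ent_{\bar\psi}(I)$.
\item The sequence $s_\ell:=\Ent_\omega([1,\ell])$ is concave. Hence $s_{\ell+1}-s_\ell$ and $s_\ell/\ell$ both tend to $s:=\inf_\ell s_\ell/\ell$.
\end{itemize}
We also need the recovery theorem, in the form given by \cite[Thm.~2.1 and the subsequent remarks]{JRSWW18} together with the Fuchs--van de Graaf inequality.

\begin{lemma}[\cite{FR15,JRSWW18}]\label{lem:recovery}
Let $\Gamma$ be a density matrix on a finite-dimensional space $D\otimes W\otimes F$, and let $\iota:=\Ent_\Gamma(D|W)-\Ent_\Gamma(D|WF)\geq0$. There is a channel $\mathcal R$ from $W$ to $W\otimes F$ such that
\[
\mathcal R(\Gamma_W)=\Gamma_{WF}\qquad\text{and}\qquad\|(\id\otimes\mathcal R)(\Gamma_{DW})-\Gamma\|_1\leq2\sqrt\iota.
\]
\end{lemma}

The next lemma, whose proof follows \cite{DR09}, lets us correct a marginal exactly.

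\begin{lemma}\label{lem:correct}
Let $\alpha,\beta$ be density matrices on $D\otimes W$ and $\eta:=\|\alpha-\beta\|_1$. There is a channel $\mathcal E$ on $W$ such that $\mathcal E(\beta_W)=\alpha_W$ and $\|(\id\otimes\mathcal E)(\beta)-\beta\|_1\leq4\sqrt\eta$.
\end{lemma}
\begin{proof}
Let $P$ be the positive part of $\beta_W-\alpha_W$, so that $\beta_W\leq\alpha_W+P$ and $\Tr P\leq\eta/2$. Set $G:=\alpha_W^{1/2}(\alpha_W+P)^{-1/2}$, the inverse being taken on the support. Then $G^*G\leq1$ and $G\beta_WG^*\leq\alpha_W$. Let $\zeta$ be the state proportional to $\alpha_W-G\beta_WG^*$ (any state if this vanishes), and put
\[
\mathcal E(Y):=GYG^*+\Tr[(1-G^*G)Y]\,\zeta.
\]
This is a channel, and $\mathcal E(\beta_W)=\alpha_W$. Since $1-\frac12(G+G^*)\geq0$ and the square root is operator monotone,
\[
1-\mathrm{Re}\,\Tr[G\beta_W]\leq\Tr[\alpha_W+P]-\Tr[\alpha_W^{1/2}(\alpha_W+P)^{1/2}]\leq\Tr P\leq\eta/2.
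\]
A purification $\Psi$ of $\beta$ thus satisfies $\|G\Psi-\Psi\|^2\leq\eta$ and $1-\|G\Psi\|^2\leq\eta$. The trace distance in the statement is therefore at most $2\sqrt\eta+\eta\leq4\sqrt\eta$.
\end{proof}

\subsection{A gluing inequality}
We now remove the boundary term from Lemma~\ref{lem:bulk}. Fix a length $\ell\geq R$ and a state $\psi$. Let $(a,b)$ be a random pair of integers, taking finitely many values, with $b-a\geq R$. Set
\[
\varphi(x):=\P[a\leq x<b],\qquad\alpha:=\E\big[\psi|_{[a-R,a+\ell)}\big],\qquad\beta:=\E\big[\psi|_{[b-R,b+\ell)}\big].
\]
We view $\alpha$ and $\beta$ as density matrices on the same space $D\otimes W$, where $D$ stands for the first $R$ sites and the \emph{window} $W$ for the last $\ell$ sites. Define
\begin{equation}\label{eq:etaiota}
\eta:=\|\alpha-\beta\|_1,\qquad\iota:=\Ent_\alpha(D|W)-\E\Big[\Ent_\psi\big([a-R,a)\,\big|\,[a,b+\ell)\big)\Big].
\end{equation}

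\begin{lemma}\label{lem:glue}
We have $\iota\geq0$ and, for all $|t|\leq1$,
\[
\psi(H(\varphi))-t\,\psi(Q(\varphi))\geq-\chi t^2\,\E[b-a]-C(\sqrt\eta+\sqrt\iota).
\]
The constant $C$ does not depend on $\ell$, on $\psi$, or on the law of $(a,b)$.
\end{lemma}
\begin{proof}
Let $F$ be the direct sum, over the possible values of $(a,b)$, of the Hilbert spaces of $[a+\ell,b+\ell)$. On $D\otimes W\otimes F$, consider the block-diagonal state
\[
\Gamma:=\bigoplus_{(a,b)}\P[(a,b)]\;\psi|_{[a-R,b+\ell)}.
\]
Then $\Gamma_{DW}=\alpha$, and $\iota=\Ent_\Gamma(D|W)-\Ent_\Gamma(D|WF)\geq0$. Take $\mathcal R$ and $\mathcal E$ from Lemmas~\ref{lem:recovery} and~\ref{lem:correct}.

\paragraph{One step.}
Given a state on a finite chain, apply $\mathcal R\circ\mathcal E$ to its last $\ell$ sites, and measure the index $(a,b)$ of the direct sum. This replaces the last $\ell$ sites by a \emph{segment} of $b-a$ sites followed by a new window of $\ell$ sites. On average over the outcome, the state of the earlier sites is not changed.

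Assume that before the step, on average over all previous outcomes, the last $R+\ell$ sites are in the state $\beta$. Then:
\begin{enumerate}
\item Since $\mathcal R(\mathcal E(\beta_W))=\Gamma_{WF}$, the new outcome has the law of $(a,b)$. Given this outcome, the new segment and window are \emph{exactly} in the state $\psi|_{[a,b+\ell)}$. As $b-a\geq R$, the last $R+\ell$ sites are again in the state $\beta$ on average.
\item The $R+\ell$ sites located where $D$ and $W$ were are, on average, in a state within $4\sqrt\eta+\eta+2\sqrt\iota$ of $\alpha$. This state is therefore within $C(\sqrt\eta+\sqrt\iota)$ of $\beta$.
\end{enumerate}

\paragraph{Iteration.}
Start from $\beta$ and perform $M$ steps. Let $I$ be the union of the $M$ segments, a random interval with $\E|I|=M\,\E[b-a]$. We compute the expectation of $\sum_{x\in I}O_x^t$ in the final state, one segment at a time, identifying the segment with $[a,b)$.

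The terms with $a\leq x<b-R$ are supported in the segment. By item 1, they contribute exactly $\E\sum_{a\leq x<b-R}\psi(O_x^t)$.

The $R$ remaining terms are supported in $[b-R,b+R)$. These sites are modified by the next step only, because the next segment has length at least $R$. By item 2, these terms contribute $\E\sum_{b-R\leq x<b}\psi(O_x^t)$, up to an error $\preceq\sqrt\eta+\sqrt\iota$.

The total is thus at most
\[
M\Big(\psi(H(\varphi))-t\,\psi(Q(\varphi))+C(\sqrt\eta+\sqrt\iota)\Big).
\]
On the other hand, Lemma~\ref{lem:bulk}, applied for each sequence of outcomes, shows that the total is at least $-\chi t^2M\,\E[b-a]-C$. Divide by $M$ and let $M\to\infty$.
\end{proof}

\subsection{Measuring the charge}
Fix $\ell\geq R$. In the rest of this section $L\geq\ell$, and $o(1)$ refers to $L\to\infty$ with $\ell$ fixed. Let $a$ be uniform in $\{1,\dots,L\}$ and let $b$ be independent and uniform in $\{2L+1,\dots,3L\}$. The function $\varphi$ is then a trapezoid. It is supported in $[1,3L)$, it is $1/L$-Lipschitz, and $\sum_x\varphi(x)=\E[b-a]=2L$.

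We measure $Q:=Q(\varphi)$ with precision $w:=L^{1/4}$. Let $g(u):=\cos(\pi u/2)\1_{|u|\leq1}$, so that
\[
\sum_{j\in\Z}g(u-j)^2=1\qquad\text{and}\qquad\sum_{j\in\Z}\big(g(u-j)-g(u'-j)\big)^2\preceq|u-u'|^2.
\]
Set $G_j:=g(Q/w-j)$, define $p_j$ and $\psi_j$ as in Section~\ref{sec:prelim}, and let $\bar\psi:=\sum_jp_j\psi_j$. The number of possible outcomes is $\preceq L$. Under $\psi_j$ the variable $Q$ lies in an interval of length $2w$, so
\begin{equation}\label{eq:varQ}
\E[Q^2]=\sum_jp_j\psi_j(Q^2)\leq\sum_jp_j\psi_j(Q)^2+w^2.
\end{equation}

Changing the configuration in a set $X$ changes $Q$ by an amount $\preceq|X|$. In Lemma~\ref{lem:IMS} we thus have $\mathcal D\preceq|X|^2w^{-2}$, and for every local observable $O$ with translates $O_x$,
\begin{equation}\label{eq:localconv}
\sup_x|\bar\psi(O_x)-\omega(O)|=o(1).
\end{equation}
For $\bar h_x$ we can do better, and this is where conservation of particles is used. A rearrangement of the particles inside $[x,x+R]$ changes $Q$ by an amount $\preceq1/L$. Hence $\mathcal D\preceq(wL)^{-2}$, and
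\begin{equation}\label{eq:cheap}
\Big|\sum_jp_j\psi_j(H(\varphi))\Big|\preceq L\,(wL)^{-2}=o(1).
\end{equation}

\subsection{The two error terms}
Let $\alpha_j,\beta_j,\eta_j,\iota_j$ be the objects of Lemma~\ref{lem:glue} for the state $\psi_j$.

\begin{claim}\label{claim:eta}
We have $\sum_jp_j\eta_j=o(1)$.
\end{claim}
\begin{proof}
The dimension of $D\otimes W$ is fixed. It is thus enough to fix a self-adjoint $O$ on $[-R,\ell)$ and to show that $\sum_jp_j|\psi_j(Y)|=o(1)$, where
\[
Y:=\frac1L\sum_{x=1}^{L}O_x-\frac1L\sum_{x=2L+1}^{3L}O_x.
\]
Apply Lemma~\ref{lem:IMS} to each $O_x$, with $\eps_j$ the sign of $\psi_j(Y)$. Since $\|V\|\leq1$, we get
\[
\sum_jp_j|\psi_j(Y)|\leq|\omega(VY)|+o(1)\leq\omega(Y^2)^{1/2}+o(1).
\]
In the GNS representation of $\omega$, the shift is unitary and fixes the cyclic vector. By von Neumann's ergodic theorem, the two averages in $Y$, applied to that vector, converge in norm to the same invariant vector. Thus $\omega(Y^2)\to0$.
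\end{proof}

\begin{claim}\label{claim:iota}
We have $\sum_jp_j\iota_j\leq s_{\ell+R}-s_\ell-Rs+o(1)$.
\end{claim}
\begin{proof}
By \eqref{eq:localconv}, $\sum_jp_j\alpha_j$ converges to $\omega|_{[-R,\ell)}$. Concavity then bounds the first term in \eqref{eq:etaiota}:
\[
\sum_jp_j\Ent_{\alpha_j}(D|W)\leq s_{\ell+R}-s_\ell+o(1).
\]
For the second term, let $\Phi(y):=\sum_jp_j\Ent_{\psi_j}([y,4L))$. Since $b+\ell\leq4L$, strong subadditivity and a telescopic sum give
\begin{equation}\label{eq:telescope}
\sum_jp_j\,\E\Big[\Ent_{\psi_j}\big([a-R,a)\,\big|\,[a,b+\ell)\big)\Big]\geq\frac1L\sum_{a=1}^L\big[\Phi(a-R)-\Phi(a)\big]=\frac1L\sum_{i=0}^{R-1}\big[\Phi(-i)-\Phi(L-i)\big].
\end{equation}
The $G_j$ act inside $J:=[-i,4L)$, and $\bar\psi|_J$ is the image of $\omega|_J$ by a unital channel. Therefore
\[
\Phi(-i)\geq\Ent_{\bar\psi}(J)-\log(CL)\geq\Ent_\omega(J)-\log(CL)\geq4Ls-o(L).
\]
Next, $\Phi(L-i)\leq\Ent_{\bar\psi}([L-i,4L))$. Cut this interval into pieces of a fixed length $m$. Subadditivity and \eqref{eq:localconv} bound its entropy by $3Ls_m/m+o(L)$. As $m$ is arbitrary, $\Phi(L-i)\leq3Ls+o(L)$. The right-hand side of \eqref{eq:telescope} is thus at least $Rs-o(1)$.
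\end{proof}

\subsection{Conclusion}
Apply Lemma~\ref{lem:glue} to $\psi_j$ with $t:=\psi_j(Q)/(4\chi L)$, which lies in $[-1,1]$ because $\chi>\|\bar n_0\|$. We get
\[
\frac{\psi_j(Q)^2}{8\chi L}\leq\psi_j(H(\varphi))+C(\sqrt{\eta_j}+\sqrt{\iota_j}).
\]
Average over $j$, and use \eqref{eq:varQ}, \eqref{eq:cheap}, Jensen's inequality and the two claims:
\[
\limsup_{L\to\infty}\frac{\E[Q^2]}{8\chi L}\leq C\sqrt{s_{\ell+R}-s_\ell-Rs}.
\]
The left-hand side does not depend on $\ell$, and the right-hand side tends to $0$ as $\ell\to\infty$. Hence $\E[Q^2]=o(L)$. By \eqref{eq:testlower}, $S(\B_{1/(3L)})=o(1/L)$, which proves Proposition~\ref{prop:one}. \qed

\section{Positive result with a charge gap}\label{sec:gap}
In this section we assume \eqref{eq:gap}. By Lemma~\ref{lem:spectral}, the case $d\geq2$ of Theorem~\ref{thm:gap} follows from:
\begin{proposition}\label{prop:gap}
For $d\geq2$, a charge gap implies \eqref{eq:spectral}.
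\end{proposition}

\subsection{The charge of a set that depends on the configuration}
An \emph{$x$-move} is a change of the occupation numbers inside $x+[0,R]^d$ which preserves their sum. Let $\Lambda$ be finite, and let $\Omega\subset\Lambda$ be a function of $(n_y)_{y\in\Lambda}$. In a given configuration, we say that $\Omega$ is \emph{sensitive to $x$} if some $x$-move changes it. The next lemma holds in every dimension.

\begin{lemma}\label{lem:key}
We have
\[
\Delta\,\big|\E[Q(\Omega)]\big|\preceq\E|\partial\Omega|+\sum_x\P[\Omega\text{ is sensitive to }x].
\]
\end{lemma}
\begin{proof}
Let $t=\pm\Delta$. Then $\omega(O_x^t)=0=e_t$, so $\omega$ is also a ground state at $\mu+t$. Consider the following channel. First measure $\Omega$, using the projections $G_A:=\1_{\{\Omega=A\}}$. Then, on the outcome $A$, discard the sites of $A$ and prepare $\omega|_A$ there.

By Lemma~\ref{lem:IMS}, the first operation changes the expectation of $\sum_xO_x^t$ by at most $C\sum_x\P[\Omega\text{ is sensitive to }x]$. On the outcome $A$, the second operation changes it by at most
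\[
-\psi_A(H(A))+t\,\psi_A(Q(A))+C|\partial A|\leq t\,\psi_A(Q(A))+C'|\partial A|,
\]
where we used Lemma~\ref{lem:bulk} at $t=0$. Now $\sum_Ap_A\psi_A(Q(A))=\E[Q(\Omega)]$, and the total change is non-negative by Lemma~\ref{lem:local}. It remains to choose the sign of $t$.
\end{proof}

\subsection{A multi-scale test function}
Fix a smooth function $\phi$ with $\1_{[3/8,5/8]^d}\leq\phi\leq\1_{[1/4,3/4]^d}$. Let $L\geq8$ be a power of $2$ and $\Lambda:=[0,L)^d$. Below, $K=x_K+[0,\ell_K)^d$ ranges over the dyadic subcubes of $\Lambda$ with side $\ell_K\geq8$, and $\ell$ ranges over the possible sides. Set
\[
\phi_K(x):=\phi\Big(\frac{x-x_K}{\ell_K}\Big),\qquad u_K:=\ell_K^{1-d}\,Q(\phi_K),\qquad a_\ell:=\E[u_K^2]\ \text{ for }\ell_K=\ell,\qquad \mathcal A:=\sum_{8\leq\ell\leq L}a_\ell.
\]
Our goal is to bound $\mathcal A$ uniformly in $L$. For real coefficients $v=(v_K)$, let $f_v:=\sum_K\ell_Kv_K\phi_K$. We write $\nabla$ for the discrete gradient.

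\begin{claim}\label{claim:orth}
We have $\sum_x|\nabla f_v(x)|^2\preceq\sum_K|K|\,v_K^2$.
\end{claim}
\begin{proof}
The function $\gamma_K:=\ell_K\nabla\phi_K$ is bounded, is $C/\ell_K$-Lipschitz, is supported in $K$, and sums to zero. Hence $|\sum_x\gamma_K\cdot\gamma_{K'}|\preceq|K|\,\ell_K/\ell_{K'}$ if $K\subset K'$, and this sum vanishes if $K$ and $K'$ are disjoint. Use $2|v_Kv_{K'}|\leq v_K^2+v_{K'}^2$ and sum the geometric series.
\end{proof}

We now round the $u_K$. Let $\theta=(\theta_K)$ be independent uniform variables in $[0,1)$, independent of the field, and set
\[
\delta_K:=\ell_K^{-1/4},\qquad v_K:=\delta_K\Big\lfloor\frac{u_K}{\delta_K}+\theta_K\Big\rfloor,\qquad f:=f_v,\qquad\bar f:=f_u.
\]
Then $|v_K-u_K|\leq\delta_K$, and the average of $v_K$ over $\theta$ is $u_K$. Using Claim~\ref{claim:orth} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:gain}
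\E[Q(f)]=|\Lambda|\,\mathcal A,\qquad\E\sum_x|\nabla\bar f(x)|^2\preceq|\Lambda|\,\mathcal A,\qquad\E\sum_x|\nabla f(x)|\preceq|\Lambda|\sqrt{\mathcal A+1}.
\end{equation}

Let $\Omega_z:=\{f>z\}$ for $z>0$ and $\Omega_z:=\{f<z\}$ for $z<0$. These are subsets of $\Lambda$, and
\[
Q(f)=\int\mathrm{sgn}(z)\,Q(\Omega_z)\,\dd z,\qquad\int|\partial\Omega_z|\,\dd z\preceq\sum_x|\nabla f(x)|.
\]
Apply Lemma~\ref{lem:key} to $\Omega_z$ for fixed $z$ and $\theta$, then integrate over both. Let $T_x$ be the set of levels $z$ such that $\Omega_z$ is sensitive to $x$, and let $|T_x|$ be its Lebesgue measure. By \eqref{eq:gain},
\begin{equation}\label{eq:main2}
\Delta\,|\Lambda|\,\mathcal A\preceq|\Lambda|\sqrt{\mathcal A+1}+\sum_x\E|T_x|.
\end{equation}

\subsection{The error term}
\begin{lemma}\label{lem:Tx}
For $d\geq2$, we have $\sum_x\E|T_x|\preceq|\Lambda|\sqrt{\mathcal A+1}$.
\end{lemma}
\begin{proof}
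An $x$-move preserves the number of particles, so it changes $Q(\phi_K)$ by an amount $\preceq1/\ell_K$, and $u_K$ by an amount $\preceq\ell_K^{-d}$. It changes nothing unless $x+[0,R]^d$ meets $K$, which happens for $\preceq\ell_K^d$ values of $x$. Let $E_{x,K}$ be the event that some $x$-move changes $v_K$. Given the field, the probability of $E_{x,K}$ over $\theta_K$ is $\preceq\ell_K^{-d}/\delta_K$. Thus
\begin{equation}\label{eq:ExK}
\sum_x\P[E_{x,K}\mid(n_y)_y]\preceq\ell_K^{1/4}.
\end{equation}
Moreover, a move changes each $v_K$ by an amount $\preceq1$.

Suppose that an $x$-move turns $f$ into $f'$ and changes $\Omega_z$. Then $z$ lies between $f(y)$ and $f'(y)$ for some site $y$ with $f(y)\neq f'(y)$. Let $K$ be the largest cube containing $y$ whose coefficient has changed. Summing over the smaller scales, we get $|f'(y)-f(y)|\preceq\ell_K$. So $z$ is within $C\ell_K$ of a value of $f$ on $K$. Writing $\osc_K$ for the maximum minus the minimum over $K$, we obtain
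\[
|T_x|\preceq\sum_K\1_{E_{x,K}}\,(\osc_Kf+\ell_K).
\]

We may replace $f$ by $\bar f$ in this bound, because $\osc_K(f-\bar f)\preceq\ell_K$. Indeed, each scale $\ell\leq\ell_K$ contributes at most $C\ell$ to this oscillation, and each scale $\ell>\ell_K$ contributes at most $C\ell^{-1/4}\ell_K$. Since $\bar f$ does not depend on $\theta$, \eqref{eq:ExK} gives
\[
\sum_x\E|T_x|\preceq\sum_K\ell_K^{1/4}\big(\E[\osc_K\bar f]+\ell_K\big).
\]

Two sites of $K$ are joined in $K$ by a path of length at most $d\ell_K$, so $(\osc_K\bar f)^2\preceq\ell_K\sum_{x\in K}|\nabla\bar f(x)|^2$. There are $|\Lambda|\ell^{-d}$ cubes of side $\ell$. By the Cauchy--Schwarz inequality and \eqref{eq:gain},
\[
\sum_{K:\,\ell_K=\ell}\E[\osc_K\bar f]\preceq|\Lambda|\,\ell^{(1-d)/2}\sqrt{\mathcal A}.
\]
Altogether,
\[
\sum_x\E|T_x|\preceq|\Lambda|\sum_\ell\Big(\ell^{\frac34-\frac d2}\sqrt{\mathcal A}+\ell^{\frac54-d}\Big),
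\]
and both exponents are negative for $d\geq2$.
\end{proof}

\subsection{Conclusion}
By \eqref{eq:main2} and Lemma~\ref{lem:Tx}, $\Delta\mathcal A\preceq\sqrt{\mathcal A+1}$. Hence $\mathcal A$ is bounded uniformly in $L$, i.e.\ $\sum_\ell a_\ell<+\infty$. By \eqref{eq:testlower}, $\ell^2S(\B_{1/(d\ell)})\preceq a_\ell$. For small $k$, the sum of $\ell^2$ over the dyadic $\ell\geq8$ with $|k|\leq1/(d\ell)$ is at least $c|k|^{-2}$, and it is infinite for $k=0$. This proves Proposition~\ref{prop:gap}. \qed

\section{Constructions}\label{sec:constr}
\subsection{A self-similar tile set}
Fix $m\geq3$ and let $w:=(1,\dots,1,-1)\in\{\pm1\}^{\{0,\dots,m-1\}}$. Consider the substitution which replaces a sign $a$ by the $m\times m$ array $(a\,w(y_1))_{y\in[0,m)^2}$. Its $p$-th iterate replaces $a$ by $(a\,w_p(y_1))_{y\in[0,m^p)^2}$, where $w_p(y_1)$ is the product of $w$ over the $p$ digits of $y_1$ in base $m$. The entries of $w_p$ sum to $(m-2)^p$.

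Wang tiles are unit squares with colored sides. A \emph{defect} of a configuration of tiles is a pair of adjacent tiles whose colors disagree on their common side. We use the tile set built by Durand, Romashchenko and Shen \cite[Sec.~2 and proof of Thm.~3]{DRS12} to enforce a given substitution. In our case, it consists of an integer $N=m^{p_0}$, a finite set $\tau$ of Wang tiles, labels $\lambda:\tau\to\{\pm1\}$, and an injective map $\Sigma:\tau\to\tau^{[0,N)^2}$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item The blocks $\Sigma(\vartheta)$ have no defect, and two tiles match along a side if and only if their images do.
\item Every defect-free configuration on $\Z^2$ splits, along a unique grid, into blocks of the form $\Sigma(\vartheta)$.
\item Every tile has a \emph{position} in $[0,N)^2$. The tile at place $y$ of $\Sigma(\vartheta)$ has position $y$ and label $\lambda(\vartheta)\,w_{p_0}(y_1)$.
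\end{enumerate}
By (T1) and compactness, there are defect-free configurations on $\Z^2$, and thus translation-invariant laws on them. In an arbitrary configuration, we call \emph{$j$-block} an occurrence of a pattern $\Sigma^j(\vartheta)$. We write $\lambda_x$ for the label of the tile at $x$.

\begin{lemma}\label{lem:blocks}
Two $j$-blocks that share a site coincide. Moreover, there is $C$ such that every site with no defect within distance $CN^j$ lies in a $j$-block.
\end{lemma}
\begin{proof}
The first statement is trivial for $j=0$. If two $j$-blocks share a site, then by induction they share a $(j-1)$-block $\Sigma^{j-1}(\vartheta')$. The tile $\vartheta'$ is unique by injectivity, and its position determines the location of the $j$-block.

For the second statement, compactness gives $r_*\geq2N$ with the following property. Any defect-free pattern on a square of radius $r_*$ agrees, on the concentric square of radius $2N$, with a defect-free configuration on $\Z^2$.

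Now take a defect-free pattern on a square of radius $Nr+r_*$. By (T2), each site of the concentric square of radius $Nr$ lies in a $1$-block, and the $1$-blocks of two adjacent sites are equal or side by side. By (T1), their preimages form a defect-free pattern on a square of radius $r$. So if a radius $r_{j-1}$ suffices at level $j-1$, then $r_j:=Nr_{j-1}+r_*$ suffices at level $j$. Starting from $r_0=0$, we get $r_j\leq r_*N^j$.
\end{proof}

\begin{lemma}\label{lem:stripes}
Under any translation-invariant law on defect-free configurations, we have $\lambda_x=f(x_1)$ almost surely, where $f$ is a centered stationary sequence. Its spectral measure $S_f$ satisfies
\[
S_f([-\eps,\eps])\asymp\eps^{\gamma}\quad\text{for }0<\eps\leq1,\qquad\text{where }\gamma:=2-2\,\frac{\log(m-2)}{\log m}>0.
\]
\end{lemma}
\begin{proof}
Let $\ell=N^j=m^p$. By (T1) and (T2), the configuration splits into $j$-blocks along a unique grid, whose offset is uniformly distributed. Two vertical neighbors lie in the same $j$-block, and thus have the same label, with probability at least $1-1/\ell$. As $j$ is arbitrary, $\lambda_x=f(x_1)$.

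Given that the horizontal offset is $0$, we have $f(\ell z+y)=a_z\,w_p(y)$ for $z\in\Z$ and $0\leq y<\ell$, where $(a_z)$ is a stationary sequence of signs. The law of $f$ is obtained from this conditional law by a uniform shift. In particular $|\E f(0)|\leq(1-2/m)^p$ for arbitrarily large $p$, so $f$ is centered.

Let $\tilde S$ be the probability measure on $(-\pi,\pi]$ such that $\E[a_0a_z]=\int e^{i\kappa z}\tilde S(\dd\kappa)$, and let $\hat w_p(k):=\sum_yw_p(y)e^{iky}$. Comparing Fourier coefficients, we find
\[
S_f=\int\frac1{\ell^2}\sum_{k:\ \ell k\equiv\kappa\ (\mathrm{mod}\ 2\pi)}|\hat w_p(k)|^2\,\delta_k\;\tilde S(\dd\kappa).
\]
Since $\hat w_p(k)=\prod_{\nu=0}^{p-1}\hat w_1(m^\nu k)$, it follows that
\[
S_f\big((-\pi/\ell,\pi/\ell]\big)=\frac1{\ell^2}\int\prod_{\nu=1}^p|\hat w_1(\kappa/m^\nu)|^2\,\tilde S(\dd\kappa).
\]
We have $\hat w_1(k)=m-2+O(|k|)$. Moreover $\hat w_1$ has no zero with $0<|k|\leq\pi/m$, because the imaginary part of $e^{-ik(m-1)}\hat w_1(k)$ is $-\sum_{y=1}^{m-1}\sin(ky)$. The product is thus $\asymp(m-2)^{2p}$, uniformly in $\kappa$ and $p$. This gives the estimate along the sequence $\eps=\pi N^{-j}$, and then for all $\eps$ by monotonicity.
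\end{proof}

\subsection{Finite compressibility without hyperuniformity in dimension 2}
We prove the first item of Theorem~\ref{thm:counter}. Take $m=3$ and the single-site space $\C^\tau$. Let $n_x:=(1+\lambda_x)/2$, and let $h$ be the number of defects among the two edges $\{0,e_1\}$ and $\{0,e_2\}$. Everything is diagonal, so only the law of the tiles matters.

We have $e(0)=0$, and the ground states at $\mu=0$ are defect-free. Here $\gamma=2$, so Lemma~\ref{lem:stripes} gives $S(\B_\eps)\asymp\eps^2$. By \eqref{eq:varS}, $\liminf_{r\to\infty}\sigma(r)>0$. It remains to check that the compressibility is finite.

\begin{claim}
Every translation-invariant law $\nu$ on $\tau^{\Z^2}$ satisfies $|\nu(\lambda_0)|\preceq\sqrt{\nu(h)}$.
\end{claim}
\begin{proof}
Let $\delta:=\nu(h)$, and let $U_j$ be the set of sites covered by $j$-blocks, so that $U_0=\Z^2$. By Lemma~\ref{lem:blocks}, the sets $U_j$ decrease, $U_j\setminus U_{j+1}$ is a disjoint union of $j$-blocks, and
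\[
\nu(0\notin U_{j+1})\preceq\min(1,\delta N^{2j}).
\]
As $m=3$, the average of the labels over a $j$-block is $\pm N^{-j}$. By translation invariance, we may replace $\lambda_0$ by this average when integrating over $\{0\in U_j\setminus U_{j+1}\}$ or over $\{0\in U_j\}$. For every $J$, we thus have
\[
|\nu(\lambda_0)|\leq\sum_{j<J}N^{-j}\,\nu(0\notin U_{j+1})+N^{-J}.
\]
Letting $J\to\infty$, we get $|\nu(\lambda_0)|\preceq\sum_{j\geq0}\min(N^{-j},\delta N^j)\preceq\sqrt\delta$.
\end{proof}
Consequently $\nu(h-tn_0)\geq-\frac t2+\delta-C|t|\sqrt\delta\geq-\frac t2-\frac{C^2}4t^2$. This is \eqref{eq:finite} at $\mu=0$, with $\rho=\frac12$.

\subsection{A charge gap without hyperuniformity in higher dimensions}
We prove the second item. Let $d\geq3$ and choose $m$ so large that $\gamma\leq\eps$. Each site carries a tile and an occupation number $n_x\in\{0,1,2\}$. Let $h$ be the sum of the following non-negative diagonal terms:
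\begin{itemize}
\item the number of defects among the edges $\{0,e_1\}$ and $\{0,e_2\}$;
\item the number of $i\geq3$ such that the tiles at $0$ and $e_i$ differ;
\item $\big|n_0-1-\frac12(\lambda_{e_1}-\lambda_0)\big|$.
\end{itemize}
There are translation-invariant laws with $\nu(h)=0$. For any translation-invariant $\nu$ we have $\nu(\lambda_{e_1}-\lambda_0)=0$, hence $|\nu(n_0)-1|\leq\nu(h)$ and
\[
\nu(h-\mu n_0)\geq-\mu+(1-|\mu|)\,\nu(h).
\]
So $e(\mu)=-\mu$ on $(-1,1)$, which is a charge gap, and the ground states there are those with $\nu(h)=0$.

In such a state, $n_x=1+\frac12(f(x_1+1)-f(x_1))$ with $f$ as in Lemma~\ref{lem:stripes}. Thus $S$ is carried by the first axis, where it equals $\sin^2(k/2)\,S_f(\dd k)$. By the two-sided bound of that lemma, for $c$ small enough the set $\{c/r\leq|k|\leq1/r\}$ has $S_f$-measure $\asymp r^{-\gamma}$. Hence $S(\B_{1/r})\asymp r^{-2-\gamma}$, and \eqref{eq:varS} gives $r^{2d-2-\gamma}\preceq\Var[|\bX\cap\B_r|]$.

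\subsection{Making the compressibility positive}
We prove the third item. Add to the previous examples a second species of particles, made of decoupled XX chains along the lines parallel to $e_1$, with no interaction between the two species. The new species has the free-fermion energy
\[
e_{\mathrm{XX}}(\mu)=\frac1{2\pi}\int_{-\pi}^{\pi}\min(0,-2\cos k-\mu)\,\dd k,
\]
which is smooth with $e_{\mathrm{XX}}''<0$ on $(-2,2)$. The energies of the two species add up, so the total compressibility is finite and positive at the required values of $\mu$.

A ground state of the whole system restricts to a ground state of each species. The XX chain has a unique ground state, which is therefore pure \cite{AM85}. A state whose restriction to a tensor factor is pure is a product state, so the two species are independent. Their structure factors add up, and the lower bounds on $S(\B_{1/r})$ obtained above persist. This ends the proof of Theorem~\ref{thm:counter}. \qed

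\appendix
\section{The charge gap in dimension 1}\label{app}
We prove \eqref{eq:spectral} for $d=1$, assuming \eqref{eq:gap}. Let $I:=[1,L]$ and $M:=Q(I)$. For an integer $j\geq1$, let $\Omega:=I$ if $M\geq j$, and $\Omega:=\emptyset$ otherwise. This set can be sensitive to $x$ only if $[x,x+R]$ meets both $I$ and its complement, and only if $|M-j|\leq C$. Lemma~\ref{lem:key} gives
\[
\Delta\,\E[M\,\1_{M\geq j}]\preceq\P[M\geq j]+\P[|M-j|\leq C].
\]
Sum over $j\geq1$, and do the same with $-M$. We get $\Delta\,\E\big[|M|(|M|-1)\big]\preceq\E|M|+1$. Thus
\[
\E[M^2]=\int\frac{\sin^2(Lk/2)}{\sin^2(k/2)}\,S(\dd k)
\]
is bounded uniformly in $L$. The Ces\`aro means in $L$ of the integrand converge to $\frac12\sin^{-2}(k/2)$, which is $+\infty$ at $k=0$. Fatou's lemma yields \eqref{eq:spectral}. \qed

\end{document}
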